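\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Gr}{\mathbb{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}

\title{Closed formulas for upper motives of generalized Severi-Brauer varieties}
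\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D$ be a central division algebra of degree $n=p^r$. We prove that the
upper motive of the generalized Severi-Brauer variety $\SB_p(D)$ has
Poincar\'e polynomial
$$
\frac{(1-t^{n-p+1})(1-t^{n(p-1)})}{(1-t)(1-t^{p(p-1)})},
$$
and for $p=2$ we find a closed formula for the upper motive of $\SB_4(D)$.
This makes the complete motivic decomposition of $\SB_d(A)$ explicit, modulo
every prime, for all central simple algebras $A$ when $d$ is squarefree or
twice a squarefree number, and for all $d$ when the index of $A$ is cube-free
or twice a cube-free number. The proof rests on the modular representation
theory of the symmetric group acting on a truncated symmetric algebra of its
root lattice.
\end{abstract}

\section{Introduction}

Let $D$ be a central division algebra of degree $n$ over a field $F$, and let
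$\SB_d(D)$ be the variety of its right ideals of reduced dimension $d$.
K.~Zainoulline \cite{Za06} asked whether the motive of such a ``minimal'' flag
variety decomposes, and for prime $n$ he split off the motive of a
Severi-Brauer variety. He also pointed out the difficulty which arises when
$d$ and $n$ have a common factor: the Poincar\'e polynomial of $\pl^{n-1}$
no longer divides that of the Grassmannian $\Gr_d(n)$. Something must therefore
remain after all Severi-Brauer summands have been removed. What is it?

Suppose that $n=p^r$ and take coefficients in $\zz/p\zz$. N.~Karpenko
\cite{Ka13} proved that all motives of flag varieties of $D$ are sums of twists
of $r+1$ indecomposable motives $U_0,\dots,U_r$, where $U_j$ is the
\emph{upper motive} of $\SB_{p^j}(D)$. Here $U_0=\M(\SB(D))$, and $U_r$ is the
motive of a point. He left open both the structure of the remaining $U_j$ and
their multiplicities. M.~Zhykhovich \cite{Zh12} reduced the determination of
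$U_1$, for given $p$ and $n$, to a finite computation. He found the upper
motives of $\SB_3(D)$ for $n=9,27$ and of $\SB_4(D)$ for $n=8$. Apart from
these three examples, the only further case we know of in the literature is
that of $\SB_2(D)$ with $p=2$, whose motive is indecomposable
\cite[Theorem~4.2]{Ka13}.

We determine the Poincar\'e polynomial of $U_1$ for every prime and every
degree, and that of $U_2$ for $p=2$ and every degree. Write
$[m]_t=1+t+\dots+t^{m-1}$.

\begin{thm}\label{introthm}
Let $D$ be a central division algebra of degree $n=p^r$ over an arbitrary
field.
\begin{enumerate}
\item[\rm(i)] If $r\ge1$, then
\begin{equation}\label{uone}
P(U_1,t)=[n-p+1]_t\cdot[n/p]_{t^{p(p-1)}}.
\end{equation}
In particular, $\rk U_1=n(n-p+1)/p$.
\item[\rm(ii)] If $p=2$ and $r\ge2$, then
\begin{equation}\label{utwo}
P(U_2,t)=\frac{(1-t^n)(1-t^{n-2})}{(1-t^4)(1-t^6)}
\Bigl((1+t^n)[n-3]_t+t^{n-2}\Bigr).
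\end{equation}
In particular, $\rk U_2=n(n-2)(2n-5)/24$.
\end{enumerate}
\end{thm}

Let $P_1^{(n)}$ and $P_2^{(n)}$ denote the polynomials (\ref{uone}) and
(\ref{utwo}). Put $P_0^{(n)}=[n]_t$, and $P_j^{(n)}=1$ if $n=p^j$. These
conventions agree where they overlap. Gaussian polynomials are denoted by
$\qb{N}{d}_t$.

\begin{thm}\label{complete}
Let $A$ be a central simple algebra of degree $N$ and let $0<d<N$. Let $D$ be
the $p$-primary part of its underlying division algebra, $n=\deg D$, and
$p^\kappa=\gcd(d,n)$. For odd $p$ assume that $p^2\nmid d$ or $n\le p^2$. For
$p=2$ assume that $8\nmid d$ or $n\le8$. Then the complete motivic
decomposition modulo $p$ is
$$
\M(\SB_d(A))\simeq\bigoplus_{j=0}^{\kappa}\bigoplus_l U_j(l)^{\oplus a_{j,l}},
$$
where the polynomials $a_j(t)=\sum_l a_{j,l}t^l$ are given successively, for
$i=\kappa,\dots,0$, by
\begin{equation}\label{system}
a_i(t)=\frac{1}{[n/p^i]_z}
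\Biggl(\qb{N/p^i}{d/p^i}_z-\sum_{j=i+1}^{\kappa}a_j(t)\,
P_{j-i}^{(n/p^i)}(z)\Biggr),\qquad z=t^{p^{2i}}.
\end{equation}
\end{thm}

\begin{rem}
For $(p,n)=(3,9)$ and $(2,8)$ the formulas give upper motives of ranks $21$
and $22$, in agreement with \cite[\S4]{Zh12}. For $n=25$ the motive of
$\SB_5(D)$, which has rank $53130$, consists of an upper motive of rank $105$
and $2121$ twists of $\M(\SB(D))$. In general the rank of $U_1$ is quadratic in
$n$, whereas the rank of $\M(\SB_p(D))$ has degree $p$ in $n$.
\end{rem}

\begin{rem}
When $A=D$, the decomposition of Theorem~\ref{complete} lifts to integral
coefficients, though not uniquely; see \cite[Theorem~2.16]{PSZ} and the
introduction of \cite{Ka13}.
\end{rem}

\begin{rem}
We do not obtain a formula for all upper motives. The cases $2\le j<r$ with $p$
odd, and $3\le j<r$ with $p=2$, are not covered. The reduction of
Section~\ref{subrat} holds for every $d$. The computations which follow it use
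either that a Sylow $p$-subgroup of $\Sg_p$ is cyclic, or that the Klein
subgroup of $\Sg_4$ is generated by transvections of the root lattice
modulo $2$.
\end{rem}

We start from Zhykhovich's description of the Severi-Brauer summands by
rational cycles. Passing to a flag variety, we turn their number into the rank
of the antisymmetrizer of $\Sg_d$ on the algebra
$$
Q=\ff_p[x_i-x_j]\big/\bigl((x_i-x_j)^n\bigr).
$$
On a projective module this rank can be read off from the character. The main
step is thus to determine $Q$ up to projective summands. For $d=p$ a Koszul
complex shows that each homogeneous component of $Q$ has at most one
non-projective indecomposable summand over the normalizer of a Sylow subgroup,
and identifies it.

The paper is organized as follows. Section~\ref{prelim} collects the results on
motives and on modules that we use. Section~\ref{subrat} contains the reduction
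to the antisymmetrizer, and Section~\ref{known} applies it to two known cases.
In Section~\ref{main} we prove Theorem~\ref{introthm}(i) and
Theorem~\ref{complete}, using a description of $Q$ which is established in
Section~\ref{proofkey}. The last section treats $\Gr_4(n)$ and proves
Theorem~\ref{introthm}(ii).

\section{Preliminaries}\label{prelim}

Throughout, $p$ is a prime, $\ff=\zz/p\zz$, and $D$ is a central division
$F$-algebra of degree $n=p^r$. There is no restriction on the characteristic of
$F$ or on the exponent of $D$.

\begin{ntt}[Chow motives and rational cycles]
We write $\Ch$ for Chow groups modulo $p$ and work with Chow motives with
coefficients in $\ff$, as in \cite[\S64]{EKM}. Motives of projective
homogeneous varieties decompose uniquely into indecomposable summands
\cite{CM06}, \cite[Corollary~2.6]{Ka13}. Over a separable closure $F_s$ such a
summand $M$ becomes a sum of Tate motives. The coefficient of $t^i$ in the
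\emph{Poincar\'e polynomial} $P(M,t)$ is the number of copies of $\ff(i)$ in
this sum, and $\rk M=P(M,1)$. We also write $P(V,t)$ for the Hilbert series of
a graded vector space $V$. A class in $\Ch(X_s)$, where $X_s=X\times_FF_s$, is
\emph{rational} if it comes from $\Ch(X)$.
\end{ntt}

\begin{ntt}[Upper motives]\label{upper}
The motive $U_j$ is the indecomposable summand of $\M(\SB_{p^j}(D))$ whose
Poincar\'e polynomial has a non-zero constant term. We use three facts.
\begin{enumerate}
\item[(a)] Let $D$ be the $p$-primary part of the division algebra underlying
$A$. Every indecomposable summand of $\M(\SB_d(A))$ is a twist of some $U_j$
with $p^j\mid\gcd(d,n)$ \cite[Theorem~3.8]{Ka13}.
\item[(b)] We have $U_0=\M(\SB(D))$, and exactly one twist of $U_j$, namely
$U_j$ itself, occurs in $\M(\SB_{p^j}(D))$
\cite[Corollary~2.22 and Theorem~4.1]{Ka13}; see also \cite[Lemma~4.2]{DC}.
\item[(c)] For $p=2$ no twist of $U_1$ occurs in $\M(\SB_4(D))$. This is due to
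C.~De~Clercq \cite[Proposition~4.10]{DC}.
\end{enumerate}
\end{ntt}

\begin{ntt}[Severi-Brauer summands]\label{zh}
For $0<d<n$ let $\mu_d(t)$ be the polynomial whose $i$-th coefficient is the
number of summands $U_0(i)$ in the motive of $X=\SB_d(D)$. By
\cite[Theorem~3.4]{Zh12} we have
$$
\mu_d(t)=P(J,t),
$$
where $J\subset\Ch(X_s)$ is the push-forward of the group of rational cycles on
$(\SB(D)\times X)_s$, graded by codimension.
\end{ntt}

\begin{ntt}[Isotropic varieties]\label{isotropic}
Let $A=M_m(D')$, where $D'$ is a division algebra of degree $e$. By
\cite[Corollary~10.19]{Ka01},
\begin{equation}\label{cell}
\M(\SB_d(A))\simeq\bigoplus_{d_1+\dots+d_m=d}
\M\Bigl(\prod_{i=1}^m\SB_{d_i}(D')\Bigr)\Bigl(\sum_{i<j}(e-d_i)d_j\Bigr).
\end{equation}
The degree of any closed point of $\SB_{d_i}(D')$ is divisible by
$e/\gcd(d_i,e)$. For any central simple algebra $A$, the index of $A$ over the
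function field of $\SB_d(A)$ is $\gcd(d,\ind A)$; see \cite[\S2]{Ka13}.
\end{ntt}

\begin{ntt}[Modules up to projective summands]\label{stable}
Let $G$ be a finite group. All $\ff G$-modules are finite-dimensional, or
graded with finite-dimensional components. A module is projective if and only
if it is injective, and if and only if it is free over a Sylow $p$-subgroup
\cite{Al86}. We write $M\sim M'$ if $M$ and $M'$ are isomorphic up to
projective summands, and $\Omega M$ for the kernel of a projective cover of
$M$.

The stable module category is the quotient of the bounded derived category by
the bounded complexes of projectives \cite[Theorem~2.1]{Ri89}. Hence a
surjective map of bounded complexes with termwise projective kernel is an
isomorphism in the stable category. Moreover, a bounded complex whose only
homology is $M$, in homological degree $b$, represents $\Omega^{-b}M$.
\end{ntt}

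\begin{ntt}[The affine group]\label{affine}
Let $p$ be odd, and let $\Sg_p$ permute variables $x_i$ indexed by $i\in\ff$.
The translations $i\mapsto i+b$ form a Sylow subgroup $C$. Its normalizer $H$
consists of the maps $i\mapsto ai+b$. Let $\omega$ be the character of $H$
given by $a$. It has order $p-1$, and
$$
\sgn|_H=\omega^h,\qquad h=(p-1)/2.
$$
The permutation module $\Pi=\bigoplus_i\ff x_i$ is projective. It is filtered
by the $H$-submodules
$$
\Pi^l=\Bigl\{\sum_i c_ix_i\ \Big|\ \sum_ic_if(i)=0
\text{ for all polynomials $f$ of degree $<l$}\Bigr\},
$$
and $\Pi^l/\Pi^{l+1}\simeq\omega^l$ for $0\le l<p$. Put
$$
M(a,l)=\omega^a\otimes\Pi/\Pi^l,\qquad 1\le l\le p.
$$
This module is uniserial, with composition factors
$\omega^a,\dots,\omega^{a+l-1}$ listed from the top. Every indecomposable
$\ff H$-module is of this form \cite[\S\S5--6]{Al86}, so it is determined by
its top and its dimension. In particular,
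\begin{equation}\label{heller}
\Omega M(a,l)\simeq M(a+l,p-l)\qquad\text{for }l<p.
\end{equation}
\end{ntt}

\section{Rational cycles and the antisymmetrizer}\label{subrat}

In this section we express $\mu_d(t)$ in terms of the symmetric group.

\begin{dfn}
Let $I\subset\ff[x_1,\dots,x_d]$ be the linear span of the differences
$x_i-x_j$, and let $S=\Sym(I)$ be the subalgebra it generates. Put
$$
Q=Q_d^{(n)}=S/(y^n\mid y\in I),\qquad
R=\ff[x_1,\dots,x_d]/(x_1^n,\dots,x_d^n).
$$
These are graded $\ff\Sg_d$-modules. For a subgroup $G\subset\Sg_d$ put
$\Alt_G=\sum_{g\in G}\sgn(g)g$, and write $\Alt$ for $\Alt_{\Sg_d}$.
\end{dfn}

Since $n$ is a power of $p$, we have $(x_i-x_j)^n=x_i^n-x_j^n$. Therefore, for
every linear form $x\notin I$,
\begin{equation}\label{RQ}
R=Q[x]/(x^n).
\end{equation}
In particular, $Q$ is the image of $S$ in $R$. Let $\delta=(d-1,\dots,1,0)$.
The space $\Alt(R)$ has the basis $\Alt(x^{\lambda+\delta})$, where
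$n-d\ge\lambda_1\ge\dots\ge\lambda_d\ge0$. Hence
\begin{equation}\label{altR}
P(\Alt(R),t)=t^{\binom d2}\qb nd_t.
\end{equation}

\begin{ntt}[Flag bundle structure]
Let $0<d<n$. Put $Y=\SB(D)$ and $X=\SB_d(D)$, and let $Z$ be the variety of
flags of right ideals $\mathfrak a_1\subset\dots\subset\mathfrak a_d$ of
reduced dimensions $1,\dots,d$. Over $F_s$ it carries tautological bundles
$\tau_1\subset\dots\subset\tau_d$. We let $x_i$ stand for
$c_1((\tau_i/\tau_{i-1})^\vee)\in\Ch^1(Z_s)$.

By Morita theory, $Z\to Y$ is the bundle of flags of ranks $1,\dots,d-1$ in the
vector bundle with fibres $\Hom_D(\mathfrak a_1,D/\mathfrak a_1)$. Its
tautological line bundles become $\tau_1^\vee\otimes\tau_i/\tau_{i-1}$ over
$F_s$, and their first Chern classes generate $\Ch(Z)$ as an algebra over
$\Ch(Y)$. All rational cycles of positive codimension on $Y_s$ vanish modulo
$p$ by \cite[Proposition~2.1.1]{Ka96}. This gives the following flag version of
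the descriptions in \cite[\S3]{Za06} and \cite[Proposition~3.7]{Zh12}.
\end{ntt}

\begin{lem}\label{ratflag}
The ring of rational cycles in $\Ch(Z_s)$ is the image of $S$.
\end{lem}

\begin{prop}\label{reduction}
For $0<d<n$ we have $\;t^{\binom d2}\mu_d(t)=P(\Alt(Q),t)$.
\end{prop}

\begin{proof}
Let $\pi\colon Z\to X$ be the projection. The map $Y\times Z\to Z$ is a
projective bundle and $Y\times Z\to Y\times X$ is a flag bundle, both
associated with vector bundles defined over $F$. The corresponding
push-forwards on Chow groups are surjective. Hence $\Ch(Y\times X)$ and
$\Ch(Z)$ have the same image in $\Ch(X)$. By Lemma~\ref{ratflag}, the group $J$
of \ref{zh} equals $\pi_*(S)$.

Over $F_s$ the push-forward $\pi_*$ is the reduction modulo $p$ of the
operator
$$
f\longmapsto\Alt(f)\Big/\prod_{i<j}(x_i-x_j)
$$
on integral polynomials \cite{De73}, \cite[\S4.1]{FP98}. This operator sends
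$x^{\lambda+\delta}$ to the Schur polynomial $s_\lambda$. The classes
$s_\lambda$ with $\lambda_1\le n-d$ form a basis of $\Ch(X_s)$, and the others
vanish. Thus $s_\lambda\mapsto\Alt(x^{\lambda+\delta})$ is an isomorphism
$\Ch(X_s)\to\Alt(R)$ which raises degrees by $\binom d2$. It takes $\pi_*(f)$
to the class of $\Alt(f)$, and hence takes $J$ onto $\Alt(Q)$.
\end{proof}

\section{Applications to two known cases}\label{known}

Proposition~\ref{reduction} gives short proofs of
\cite[Proposition~2.4]{CPSZ}, in the $p$-primary case, and of
\cite[Theorem~4.2]{Ka13}. Both computations are needed later.

\begin{lem}\label{coprime}
If $p\nmid d$, then $P(\Alt(Q_d^{(n)}),t)=t^{\binom d2}\qb nd_t\big/[n]_t$.
Consequently $\M(\SB_d(D))$ is a sum of twists of $U_0$.
\end{lem}

\begin{proof}
The invariant form $x=x_1+\dots+x_d$ does not lie in $I$. By (\ref{RQ}) we
have $\Alt(R)=\bigoplus_{i<n}\Alt(Q)x^i$, and the formula follows from
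(\ref{altR}). The twists of $U_0$ then account for the whole Poincar\'e
polynomial.
\end{proof}

\begin{lem}\label{two}
If $p=2$, then $U_1=\M(\SB_2(D))$, and $(\ref{uone})$ holds.
\end{lem}

\begin{proof}
We may assume $n>2$. The space $I$ is spanned by $x_1+x_2$, so $\Sg_2$ acts
trivially on $Q$ and $\Alt(Q)=0$. Thus $\mu_2=0$, and \ref{upper}(a),(b) give
the first claim. The second follows from
$\qb n2_t=[n-1]_t\,[n/2]_{t^2}$.
\end{proof}

\section{Generalized Severi-Brauer varieties}\label{main}

We first prove Theorem~\ref{introthm}(i). The case $n=p$ is trivial, and the
case $p=2$ is Lemma~\ref{two}. So let $p$ be odd and $d=p<n$. We use the
notation of \ref{affine} and put
$$
q=n/p,\qquad T=t^p,\qquad s=t^n=T^q.
$$
Note that $q\equiv1\pmod{p-1}$ and $t^{\binom p2}=T^h$. By
\ref{upper}(a),(b),
\begin{equation}\label{remainder}
P(U_1,t)=\qb np_t-[n]_t\,\mu_p(t).
\end{equation}

\begin{dfn}
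Let $G$ be $\Sg_p$ or $H$, and let $M$ be an $\ff G$-module with Brauer
character $\chi_M$. Put
$$
\varphi_G(M)=\frac1{|G|}\sum_{g\ p\text{-regular}}\sgn(g)\chi_M(g),\qquad
\df_G(M)=\varphi_G(M)-\dim\Alt_G(M).
$$
We call $\df_G(M)$ the \emph{defect} of $M$. For an integer $a$ put
$\theta(a)=1$ if $a\equiv h\pmod{p-1}$, and $\theta(a)=0$ otherwise.
\end{dfn}

The function $\varphi_G$ is additive on exact sequences, and $\df_G$ is
additive on direct sums.

\begin{lem}\label{defect}
The defect has the following properties.
\begin{enumerate}
\item[\rm(a)] It vanishes on projective modules.
\item[\rm(b)] $\df_{\Sg_p}(M)=\df_H(M)$ for every $\ff\Sg_p$-module $M$.
\item[\rm(c)] $\df_H(M(a,l))=\theta(a)+\dots+\theta(a+l-1)-l/p$ for $l<p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $M$ is projective, then $\Alt_G(M)$ is the whole $\sgn$-eigenspace of
$M$, since this is true for $\ff G$. By the orthogonality relations for Brauer
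characters, its dimension is $\varphi_G(M)$.

(b) The group $C$ has exactly one fixed point on $\Sg_p/H$, and its other
orbits are free. So the permutation module on $\Sg_p/H$ is the sum of $\ff$ and
a projective module. Tensoring with $M$ gives $M'\sim M$, where $M'$ is the
module induced from $M|_H$. Frobenius reciprocity gives
$\varphi_{\Sg_p}(M')=\varphi_H(M)$. The space $\Alt(M')$ is spanned by the
elements
$$
\Alt(1\otimes m)=\sum_{g\in\Sg_p/H}\sgn(g)\,g\otimes\Alt_H(m),\qquad m\in M,
$$
so it has the same dimension as $\Alt_H(M)$. Now apply (a).

(c) If $\sigma$ generates $C$, then $\Alt_C=(\sigma-1)^{p-1}$ kills $M(a,l)$.
Hence so does $\Alt_H$. The $p$-regular elements of $H$ are the identity and,
for each $c\in\ff^\times\setminus\{1\}$, the $p$ elements with $\omega=c$.
Therefore
$$
\varphi_H(\omega^a)=\frac{1+p\bigl((p-1)\theta(a)-1\bigr)}{p(p-1)}
=\theta(a)-\frac1p.
$$
It remains to sum over the composition factors.
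\end{proof}

Let $Q_w$ be the component of $Q$ of degree $w$, and put
$\mathcal D(t)=\sum_w\df_H(Q_w)t^w$.

\begin{lem}\label{charcount}
We have $\;T^hP(U_1,t)=\frac1p[n]_T+[n]_t\,\mathcal D(t)$.
\end{lem}

\begin{proof}
The module $R$ is the permutation module on the monomials with exponents less
than $n$. In characteristic zero, the graded multiplicity of the sign character
in the corresponding permutation module is $T^h\qb np_t$. The only elements of
$\Sg_p$ which are not $p$-regular are the $(p-1)!$ cycles of length $p$. They
are even, and each has graded trace $[n]_T$. Hence
$$
\sum_w\varphi_{\Sg_p}(R_w)t^w=T^h\qb np_t-\frac1p[n]_T.
$$
The filtration of $R$ by the degree in $x$ in (\ref{RQ}) is $\Sg_p$-stable,
because $gx-x\in I$ for all $g$. Its quotients are copies of $Q$ shifted by
$0,\dots,n-1$. So, by Proposition~\ref{reduction} and Lemma~\ref{defect}(b),
the left hand side equals $[n]_t\bigl(T^h\mu_p(t)+\mathcal D(t)\bigr)$. Compare
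with (\ref{remainder}).
\end{proof}

In the next section we prove the following description of $Q$ as a module over
$H$. If $0\le j<(p-1)q$ and $b=\lfloor j/q\rfloor$, then
\begin{equation}\label{key}
Q_{pj}\sim M(j-b,\,b+1),\qquad Q_{pj+1}\sim M(j+1,\,p-1-b),
\end{equation}
and all other components of $Q$ are projective.

\paragraph{Proof of Theorem~\ref{introthm}(i).}
By (\ref{key}) and Lemma~\ref{defect},
$$
\df_H(Q_{pj})=\sum_{i=0}^b\theta(j-i)-\frac{b+1}p.
$$
Taken together, the two modules in (\ref{key}) have the $p$ composition factors
$\omega^{j-b},\dots,\omega^{j-b+p-1}$. Here $\omega^{j-b}$ occurs twice and
every other character occurs once. Hence
$$
\df_H(Q_{pj})+\df_H(Q_{pj+1})=\theta(j-b).
$$
Thus $\mathcal D(t)=(1-t)\bigl(\Sigma_2-\frac1p\Sigma_1\bigr)+t\,\Sigma_3$,
where
$$
\Sigma_1=\sum_j(b+1)T^j,\qquad
\Sigma_2=\sum_j\sum_{i=0}^b\theta(j-i)T^j,\qquad
\Sigma_3=\sum_j\theta(j-b)T^j,
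$$
and $j$ runs over $0\le j<(p-1)q$.

The condition $i\le b$ means $j\ge iq$. Therefore
$$
\Sigma_1=\sum_{i=0}^{p-2}\frac{s^i-s^{p-1}}{1-T}
=\frac{[p]_s-ps^{p-1}}{1-T}.
$$
For fixed $i$, the exponents $j$ occurring in $\Sigma_2$ are those congruent to
$h+i$ modulo $p-1$. The first such integer $\ge iq$ is $iq+h$. The first one
$\ge(p-1)q$ is $(p-1)q+e_i$, where $e_i$ is the least non-negative residue of
$h+i$. As $e_i$ runs through $0,\dots,p-2$ together with $i$, we obtain
$$
\Sigma_2=\sum_{i=0}^{p-2}\frac{s^iT^h-s^{p-1}T^{e_i}}{1-T^{p-1}}
=\frac{T^h[p-1]_s}{1-T^{p-1}}-\frac{s^{p-1}}{1-T}.
$$
In $\Sigma_3$ write $j=bq+a$ with $0\le a<q$, so that
$\theta(j-b)=\theta(a)$. The first integer $\ge q$ congruent to $h$ is $q-1+h$.
Hence
$$
\Sigma_3=\frac{T^h[p-1]_s\,(1-T^{q-1})}{1-T^{p-1}}.
$$

Now substitute these sums in Lemma~\ref{charcount}, using
$[n]_t(1-t)=1-s$. We have
$$
\frac1p\bigl([n]_T-(1-s)\Sigma_1\bigr)=\frac{(1-s)s^{p-1}}{1-T},
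$$
and this cancels the contribution of the second term of $\Sigma_2$. What
remains is
$$
T^hP(U_1,t)=T^h\,\frac{1-s^{p-1}}{1-T^{p-1}}
\Bigl(1+t\,\frac{1-t^{n-p}}{1-t}\Bigr)
=T^h\,[q]_{T^{p-1}}\,[n-p+1]_t.
$$
This is (\ref{uone}). \qed

\paragraph{Proof of Theorem~\ref{complete}.}
Now $p$ is any prime. The decomposition has the stated shape by
\ref{upper}(a). To find the multiplicities we count Tate summands over field
extensions, as is done in \cite[\S4]{Zh12}.

Fix $0\le i\le\kappa$. Put $e=p^i$ and $z=t^{e^2}$, and let $L$ be the function
field of $\SB_e(A)$. Both $A_L$ and $D_L$ are matrix algebras over a division
algebra $D'$ of degree $e$. For a motive $M$ let $\Theta(M)$ be the Poincar\'e
polynomial of the sum of all Tate summands in the complete decomposition of
$M_L$. By the uniqueness of this decomposition, $\Theta$ is additive.

A variety whose motive has a Tate summand carries two cycles with intersection
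number prime to $p$. So a term of (\ref{cell}) has no Tate summand unless every
$d_i$ is $0$ or $e$, in which case it is itself a Tate motive. It follows that
$$
\Theta(\M(\SB_d(A)))=\qb{N/e}{d/e}_z.
$$
In the same way, $\Theta(\M(\SB_{p^j}(D)))$ is $0$ for $j<i$, and is
$\qb{n/e}{p^{j-i}}_z$ for $j\ge i$. In particular $\Theta(U_j)=0$ for $j<i$.
Formula (\ref{system}) will follow once we show that
$$
\Theta(U_j)=P_{j-i}^{(n/e)}(z)\qquad\text{for }i\le j\le\kappa.
$$
Under the hypothesis of the theorem one of the following cases occurs.
\begin{itemize}
\item $p^j=n$. Then $U_j$ is the motive of a point, and both sides equal $1$.
\item $j=i$. By \ref{upper}(a),(b) we have
$\Theta(U_i)=\Theta(\M(\SB_e(D)))=[n/e]_z$.
\item $i=0$, and either $j=1$ or $p=j=2$. Then $L$ splits $D$, and the claim is
Theorem~\ref{introthm}.
\item $p=2$, $i=1$ and $j=2$. By \ref{upper} we have
$\Theta(U_2)=\Theta(\M(\SB_4(D)))=\qb{n/2}{2}_z$, which equals
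$P_1^{(n/2)}(z)$. \qed
\end{itemize}

\section{The proof of (\ref{key})}\label{proofkey}

We return to the setting where $p$ is odd and $d=p$. All modules in this
section are $\ff H$-modules.

\begin{lem}
For $0\le j<(p-1)q$ and $b=\lfloor j/q\rfloor$ we have
$$
Q_{pj}\sim M(j-b,\,b+1),\qquad Q_{pj+1}\sim M(j+1,\,p-1-b).
$$
Every other component of $Q$ is projective.
\end{lem}

\begin{proof}
We have $I=\Pi^1\simeq\Omega\ff$. Let $\varepsilon\colon I\to\omega$ be the
surjection with kernel $\Pi^2$. It induces surjections
$\varepsilon^w\colon S_w\to\omega^w$.

\medskip\noindent\textbf{The symmetric algebra.}
We claim that for $w\ge0$:
\begin{enumerate}
\item[(a)] if $w\not\equiv0,1\pmod p$, then $S_w$ is projective;
\item[(b)] if $w\equiv0\pmod p$, then $\varepsilon^w$ has a projective kernel;
\item[(c)] if $w\equiv1\pmod p$, then the multiplication map
$S_{w-1}\otimes I\to S_w$ has a projective kernel.
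\end{enumerate}
The structure of $S$ over $C$ goes back to Almkvist and Fossum \cite{AF78}. We
include a proof because we need these particular maps.

The module $I$ is isomorphic to $M(1,p-1)=\omega\otimes\Pi/\ff c$, where
$c=\sum_ix_i$. Up to a twist by $\omega^w$, which does not affect the claims,
we therefore have exact sequences
\begin{equation}\label{symseq}
0\to\Sym^{w-1}\Pi\xrightarrow{\ c\ }\Sym^w\Pi\to S_w\to0,
\end{equation}
and $\varepsilon^w$ is induced, up to a scalar, by $x_i\mapsto1$. The group $C$
permutes the monomials freely, except for the powers of the invariant
$\nu=\prod_ix_i$. Hence $\Sym^w\Pi$ is projective if $p\nmid w$. This gives
(a).

If $w=pj$, the kernel of $\Sym^w\Pi\to\ff$ is isomorphic to
$\Sym^w\Pi/\ff\nu^j$, so it is projective. Its quotient by the projective
submodule $c\cdot\Sym^{w-1}\Pi$ is the kernel of $\varepsilon^w$. This gives
(b), and shows that $S_{pj}$ is the direct sum of $\ff\nu^j$ and a projective
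module.

If $w=pj+1$, multiplication by $\nu^j$ maps the sequence (\ref{symseq}) of
degree $1$ to that of degree $w$. It is injective on all three terms, since $S$
is a domain and the image of $\nu$ in $S$ is non-zero. The first two cokernels
are projective, hence so is the third. Thus $\nu^j\otimes I\to S_w$ is an
isomorphism in the stable category. So is the inclusion
$\nu^j\otimes I\to S_{w-1}\otimes I$. Therefore the surjection
$S_{w-1}\otimes I\to S_w$ is a stable isomorphism, which proves (c).

\medskip\noindent\textbf{The Koszul complex.}
The map $I\to S_n$, $y\mapsto y^n$, is $\ff$-linear and equivariant, and it
takes a basis of $I$ to a regular sequence. So $Q_w$ is resolved by the
equivariant complex $K^{(w)}$ with
$$
K^{(w)}_i=S_{w-ni}\otimes\Lambda^iI,\qquad0\le i\le p-1,
$$
$$
\partial(f\otimes y_1\wedge\dots\wedge y_i)=\sum_{l=1}^i(-1)^{l-1}
fy_l^n\otimes y_1\wedge\dots\wedge\widehat{y_l}\wedge\dots\wedge y_i.
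$$
All the degrees $w-ni$ are congruent to $w$ modulo $p$. If $w\not\equiv0,1$,
then $Q_w$ is projective by (a). If $w\equiv1$, multiplication is a surjective
chain map $K^{(w-1)}\otimes I\to K^{(w)}$. Its kernel is termwise projective by
(c). By \ref{stable},
\begin{equation}\label{shift}
Q_{pj+1}\sim Q_{pj}\otimes I\sim\Omega Q_{pj}.
\end{equation}

Let $w=pj$ and $b=\lfloor j/q\rfloor$. The non-zero terms of $K^{(w)}$ are
those with $i\le\min(b,p-1)$. For these $i$ put
$$
L_i=\omega^{w-ni}\otimes\Lambda^iI=\omega^{j-i}\otimes\Lambda^iI,
$$
and let the differential of $L$ be contraction with $\varepsilon$. Since
$\varepsilon(y)^n=\varepsilon(y)$ in $\ff$, the maps
$\varepsilon^{w-ni}\otimes1$ form a surjective chain map $K^{(w)}\to L$. Its
kernel is termwise projective by (b).

Contraction with $\varepsilon$ is exact on the whole exterior algebra of $I$,
and its kernel on $\Lambda^bI$ is $\Lambda^b(\Pi^2)$. If $b\ge p-1$, then $L$
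is exact. In this case $Q_{pj}$ is projective, and so is $Q_{pj+1}$ by
(\ref{shift}). If $b\le p-2$, the only homology of $L$ is in degree $b$, and
\begin{equation}\label{qpj}
Q_{pj}\sim\omega^{j-b}\otimes\Omega^{-b}\Lambda^b(\Pi^2).
\end{equation}

\medskip\noindent\textbf{The exterior power.}
Let $E=\Pi/\Pi^2$, a module of dimension $2$. The sequence
$0\to\Pi^2\to\Pi\to E\to0$ gives the exact sequence
$$
0\to\Lambda^b(\Pi^2)\to\Lambda^b\Pi\to\Lambda^{b-1}\Pi\otimes E\to\dots\to
\Pi\otimes\Sym^{b-1}E\to\Sym^bE\to0.
$$
For $0<i<p$ the module $\Lambda^i\Pi$ is projective, because $C$ acts freely on
the $i$-element subsets of $\ff$. So the $b$ middle terms are projective, and
$\Lambda^b(\Pi^2)\sim\Omega^b\Sym^bE$.

Since $b<p$, a generator of $C$ acts on $\Sym^bE$ as a single Jordan block.
Moreover $\Sym^bE$ has the trivial module as a quotient, since $E$ does. Hence
$\Sym^bE\simeq M(0,b+1)$, and (\ref{qpj}) becomes $Q_{pj}\sim M(j-b,b+1)$. The
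formula for $Q_{pj+1}$ follows from (\ref{shift}) and (\ref{heller}).
\end{proof}

\section{The Grassmannian $\Gr_4(n)$}

In this section $p=2$ and $d=4$. For $n=4$ the right hand side of (\ref{utwo})
equals $1$, as it should. So we assume $n\ge8$ and put $q=n/2$.

\begin{thm}\label{four}
The motive of $\SB_4(D)$ is the direct sum of $U_2$ and of twists of
$\M(\SB(D))$, whose multiplicities are the coefficients of
$$
\mu_4(t)=t^2\,\frac{(1-t^{n-2})^2(1-t^{n-4})}{(1-t)(1-t^4)(1-t^6)}.
$$
\end{thm}

\begin{proof}
The first assertion is contained in \ref{upper}. To compute $\mu_4$, write
$\Sg_4=V\rtimes\Sg_3$, where $V$ is the normal Klein subgroup. Then
$\Alt=\Alt_{\Sg_3}\circ\Alt_V$, and we find the image in two steps.

\medskip\noindent\textbf{The Klein subgroup.}
The space $I$ has the basis
$$
a=x_1+x_2,\qquad b=x_1+x_3,\qquad c=x_1+x_2+x_3+x_4.
$$
The group $V$ fixes $c$, and acts by adding $c$ to either or both of $a$ and
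$b$. Put $y=a(a+c)$, $z=b(b+c)$ and $S'=\ff[c,y,z]$. The group $V$ fixes $S'$.
The group $\Sg_3$ acts as the full permutation group of the three elements
$$
y=(x_1+x_2)(x_3+x_4),\qquad z=(x_1+x_3)(x_2+x_4),
$$
$$
y+z=(x_1+x_4)(x_2+x_3).
$$
The ring $S$ is free over $S'$ with basis $1,a,b,ab$. The operator $\Alt_V$
kills $1$, $a$ and $b$, and sends $ab$ to $c^2$. Thus $\Alt_V(Q)$ is the image
of the map
$$
S'\to Q=\ff[a,b,c]/(a^n,b^n,c^n),\qquad g\mapsto c^2g.
$$
The kernel of this map is $S'\cap(a^n,b^n,c^{n-2})S$. Consider the additive
polynomial
$$
f(u)=\sum_{i=0}^{r-1}c^{\,n-2^{i+1}}u^{2^i},
$$
which is monic of degree $q$ in $u$. The sum telescopes at $u=y$ and at $u=z$,
giving
$$
f(y)=a^n+c^{n-1}a,\qquad f(z)=b^n+c^{n-1}b.
$$
So $(a^n,b^n,c^{n-2})S$ is generated by the elements $f(y)$, $f(z)$, $c^{n-2}$
of $S'$. As $S$ is free over $S'$, the same elements generate the kernel. We
obtain an isomorphism of $\Sg_3$-modules, raising degrees by $2$,
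\begin{equation}\label{klein}
W/c^{n-2}W\xrightarrow{\ \sim\ }\Alt_V(Q),\qquad
\text{where }W=S'/(f(y),f(z)).
\end{equation}

\medskip\noindent\textbf{The group $\Sg_3$.}
The graded module $W$ is free of finite rank over $\ff[c]$, and
$\Alt_{\Sg_3}$ acts on it $\ff[c]$-linearly. We compare the ranks of this
operator on the special and on the generic fibre.

The special fibre $W/cW=\ff[y,z]/(y^q,z^q)$ is the module $Q_3^{(q)}$ with all
degrees doubled. By Lemma~\ref{coprime}, the image of $\Alt_{\Sg_3}$ on it has
Hilbert series
\begin{equation}\label{special}
t^6\,\frac{(1-t^{n-2})(1-t^{n-4})}{(1-t^4)(1-t^6)},
\end{equation}
and hence dimension $(q-1)(q-2)/6$.

Over an algebraic closure $K$ of $\ff(c)$ the polynomial $f$ is separable, so
its roots form a group $\Gamma$ of order $q$. Then $W\otimes_{\ff[c]}K$ is the
space of functions on the triples in $\Gamma^3$ with sum zero, and $\Sg_3$
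permutes the coordinates. A non-trivial stabilizer contains a transposition, so
the rank of $\Alt_{\Sg_3}$ is the number of free orbits. An orbit is free
exactly when all three coordinates are non-zero. So this rank is again
$(q-1)(q-2)/6$.

The cokernel of $\Alt_{\Sg_3}$ on $W$ is therefore a finitely generated graded
$\ff[c]$-module whose minimal number of generators equals its rank. Hence it is
free. It follows that $\Alt_{\Sg_3}(W)$ is a graded direct summand of the
$\ff[c]$-module $W$, with a basis whose degrees are enumerated by
(\ref{special}). The Hilbert series of its image in $W/c^{n-2}W$ is the product
of (\ref{special}) and $[n-2]_t$. By (\ref{klein}),
$$
P(\Alt(Q),t)=t^8\,[n-2]_t\,\frac{(1-t^{n-2})(1-t^{n-4})}{(1-t^4)(1-t^6)}.
$$
The theorem now follows from Proposition~\ref{reduction}.
\end{proof}

\paragraph{Proof of Theorem~\ref{introthm}(ii).}
By Theorem~\ref{four} we have $P(U_2,t)=\qb n4_t-[n]_t\,\mu_4(t)$. Since
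$(1-t)(1-t^6)=(1-t+t^2)(1-t^2)(1-t^3)$, this equals
$$
\frac{(1-t^n)(1-t^{n-2})}{(1-t^4)(1-t^6)}\cdot\frac{B(t)}{(1-t)^2},
$$
where
\begin{align*}
B(t)&=(1-t+t^2)(1-t^{n-1})(1-t^{n-3})-t^2(1-t^{n-2})(1-t^{n-4})\\
&=(1-t)\bigl((1+t^n)(1-t^{n-3})+(1-t)t^{n-2}\bigr).
\end{align*}
This is (\ref{utwo}). Letting $t\to1$ gives $\rk U_2=n(n-2)(2n-5)/24$. \qed

\end{document}
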